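\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title[Sinkless orientations with bounded dependence]{Sinkless orientations of forests:\\ error-free outcomes with bounded dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An error-free classical distributed algorithm needs $\Omega(\log n)$ rounds to orient an $n$-vertex tree without sinks. We show that this bound fails by an exponential margin in the non-signaling and bounded-dependence models. On forests with at most $n$ vertices we construct (1) an error-free sinkless orientation of locality $O((\log\log n)^2)$, (2) an error-free orientation of locality $2$ with no sink of degree at least $C\log^3 n$, and (3) an error-free sinkless orientation which satisfies the axioms of locality $O((\log\log\log n)^2)$ up to $1/\mathrm{poly}(n)$ in total variation.

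The distribution in (2) is given by an explicit alternating sum. Its locality comes from exact cancellation, and its positivity from a doubling argument on trees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Error-free sinkless orientations}

This paper is about random orientations of forests which have no sinks, and whose distant parts are exactly independent. Our main result is that the range of dependence can be exponentially shorter than for any error-free classical distributed algorithm.

An orientation of a graph is \emph{sinkless} if every vertex of degree at least $3$ has an outgoing edge. Finding one is the basic hard instance of the distributed Lov\'asz local lemma. In the classical LOCAL model, already on trees, it takes $\Theta(\log n)$ rounds deterministically, and $\Theta(\log\log n)$ rounds if an error probability $1/n$ is tolerated \cite{BFH,CKP,GS}. The bound $\Omega(\log n)$ also applies to randomized algorithms that run for a fixed number of rounds and succeed with probability one, since their random bits can be fixed as a function of the identifiers.

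We first recall the non-signaling and bounded-dependence models \cite{GKM,AF,Akbari}. Fix a constant $c\ge1$. For $n\ge2$, let $\FF_n$ be the set of forests with at most $n$ vertices whose vertex set is contained in $\{1,\dots,\lfloor n^c\rfloor\}$; the names of the vertices are the identifiers. For $G\in\FF_n$ and $U\subset V(G)$, let $B_t^G(U)$ be the subgraph induced by the vertices at distance at most $t$ from $U$.

An \emph{outcome} is a family $\mu=(\mu_G)_{G\in\FF_n}$, where $\mu_G$ is a probability measure on the orientations of $G$. The \emph{output at $U$} is the orientation of the edges incident with $U$, and its law is denoted by $\mu_G|_U$.

\begin{definition}[Bounded dependence]\label{def-bd}
Let $t\ge1$. An outcome has \emph{locality $t$} if it satisfies the following two conditions.
\begin{itemize}
\item[(NS)] If $B_t^G(U)=B_t^{G'}(U)$, then $\mu_G|_U=\mu_{G'}|_U$.
\item[(I)] If $B_t^G(U_1)$ and $B_t^G(U_2)$ have no common vertex, then the outputs at $U_1$ and at $U_2$ are independent under $\mu_G$.
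\end{itemize}
\end{definition}

Condition (NS) alone defines the non-signaling model. A $t$-round distributed algorithm, classical or quantum, without shared randomness or prior entanglement, produces an outcome of locality $O(t)$. For this reason the two conditions are a standard source of lower bounds for distributed quantum computing.

\begin{problem}[{see \cite[Question 7]{dAmore}}]\label{pb}
Which locality does sinkless orientation require in the bounded-dependence and non-signaling models? In particular, do the classical lower bounds remain valid there?
\end{problem}

Brandt and G\"ottlicher \cite{BG} proved the lower bound $2^{\Omega(\log^*n)}$. In the other direction, the finitely dependent colorings of Holroyd and Liggett \cite{HL} led to error-free outcomes of constant locality for all locally checkable problems of classical complexity $O(\log^*n)$ \cite{Akbari}; see \cite{CFG} for the role of the error-free requirement in quantum algorithms. Sinkless orientation is not such a problem, and we know of no earlier upper bound for it that improves on the classical ones.

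For error-free outcomes on forests, the second question of Problem \ref{pb} has a negative answer. Throughout the paper, logarithms are to base $2$, iterated logarithms inside $O(\cdot)$ are understood to be at least $1$, and implied constants depend only on $c$.

\begin{theorem}[General forests]\label{thm-main}
There is an outcome on $\FF_n$ of locality $O((\log\log n)^2)$ which is sinkless with probability one.
\end{theorem}

Theorem \ref{thm-main} will be deduced, by contracting subtrees, from the following statement, in which the locality is an absolute constant. Put
\begin{equation}\label{def-Delta}
\Delta(n):=2600\,(L+1)^2(6L+7),\qquad\text{where } L:=\lfloor\log n\rfloor .
\end{equation}

\begin{theorem}[Large degrees]\label{thm-large}
There is an outcome on $\FF_n$ of locality $2$ under which, with probability one, every vertex of degree at least $\Delta(n)$ has an outgoing edge.
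\end{theorem}

A uniformly random orientation has this property with probability very close to one. The difficulty is to remove the remaining probability without creating any long-range dependence. Conditioning does not achieve this. For instance, if all the edges leaving a large subtree but one point inwards, then the absence of sinks in the subtree determines the last edge, however far it is from the others.

\subsection{Approximately local outcomes}

Let $\varepsilon>0$. We say that an outcome has \emph{locality $t$ up to $\varepsilon$} if the two laws in (NS) are within $\varepsilon$ of each other in total variation, and the joint law in (I) is within $\varepsilon$ of the product of its marginals. The sets $U,U_1,U_2$ may still be arbitrarily large.

Suppose that an outcome of locality $t$ fails to be sinkless with probability at most $\eta$. Replacing every failure by a fixed sinkless orientation gives an error-free outcome of locality $t$ up to $3\eta$. Thus the classical randomized algorithm gives locality $O(\log\log n)$ up to $1/\mathrm{poly}(n)$. This can again be improved exponentially.

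\begin{theorem}[Approximate locality]\label{thm-approx}
For every $\varepsilon\in(0,1/2)$, there is an outcome on $\FF_n$ which is sinkless with probability one and has locality
\[
O\big((\log\log\log(n/\varepsilon))^2\big)
\]
up to $\varepsilon$.
\end{theorem}

\begin{remark}
By Theorem \ref{thm-main}, conditions (NS) and (I) on forests cannot yield the bound $\Omega(\log n)$ for error-free quantum algorithms. By Theorem \ref{thm-approx}, an argument deriving the bound $\Omega(\log\log n)$ from them would have to break down when they are perturbed by $\exp(-(\log n)^C)$, for any fixed $C$.
\end{remark}

\begin{remark}
We do not solve Problem \ref{pb} completely. A gap remains between our bounds and the bound of \cite{BG}. We also do not decide whether locality $o(\log\log n)$ is possible when (NS) and (I) hold exactly and an error probability $1/n$ is allowed. Finally, our outcomes are defined on forests only, and we do not claim that quantum algorithms can produce them.
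\end{remark}

\subsection{Signed repairs: outline of the proof of Theorem \ref{thm-large}}

Start from a uniformly random orientation $x$. Call a vertex of large degree \emph{poor} if it has few outgoing edges, and let $P(x)$ be the set of poor vertices. A poor vertex can be \emph{repaired} by reversing some of its incoming edges, at the expense of its neighbors. Our measure has the form
\begin{equation}\label{eq-outline}
\mu_G=\E_x\sum_{\substack{T\subset P(x)\\ T\text{ admissible}}}\ \sum_{K\subset T}(-1)^{|T\setminus K|}\,\rho_{x,T,P(x)\setminus K},
\end{equation}
where $\rho_{x,T,Z}$ describes the repair of the vertices of $Z$. If a vertex of $T$ is far from the observed set, then the terms in which it is repaired cancel those in which it is not. This remains true when the rule of repair depends on the whole of $T$, and we use this freedom to protect the neighbors which cannot afford to lose an edge. Three further ingredients are needed.
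\begin{itemize}
\item Different repairs must not take too many edges from one vertex, and they must not signal to each other. In \S\ref{sec-alloc} we achieve both with a \emph{signed} measure, at the cost of a constant factor in total variation per reversed edge.
\item Admissibility is defined so that only $O(\log n)$ neighbors of any vertex need protection. The reason is that two forbidden patterns join into one of twice the size, which can happen only $\log n$ times.
\item Poor vertices are so rare that the terms of \eqref{eq-outline} with a non-empty repair are dominated, pointwise, by the terms without one. Hence $\mu_G$ is positive.
\end{itemize}

\begin{remark}
Truncated inclusion--exclusion of the kind used in \eqref{eq-outline} and in \S\ref{sec-alloc} goes back to Shearer's measure \cite{Shearer}; see also \cite{SS}. There one forbids patterns in a random set, and deleting an element is always harmless. Here a repair creates new demands on the neighbors, and the dependence of the repair on $T$ is what deals with them. The doubling argument is akin to the analysis of the greedy sequential algorithm in \cite{Balliu}. The reductions in \S\ref{sec-main} and \S\ref{sec-approx} use standard techniques, which are credited there.
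\end{remark}

\section{Signed allocations}\label{sec-alloc}

All signed measures below live on finite sets, and $\|\nu\|$ denotes the sum of the absolute values of the weights of $\nu$. We use probabilistic language for signed measures of total mass one: the weight of a sequence of choices is the product of the weights of the individual choices.

\subsection{Truncating a set}
For a finite set $A$, define a signed measure on the subsets of $A$ by
\begin{equation}\label{def-nu}
\nu_A:=\sum_{F\subset A,\ |F|\le3}\ \sum_{K\subset F}(-1)^{|F\setminus K|}\,\delta_K .
\end{equation}

\begin{lemma}\label{lem-nu}
The measure $\nu_A$ has total mass one, is supported on sets with at most $3$ elements, and satisfies $\|\nu_A\|\le3^{|A|}$. If $|A|\le3$, then $\nu_A=\delta_A$. For $A'\subset A$, the image of $\nu_A$ under $K\mapsto K\cap A'$ is $\nu_{A'}$.
\end{lemma}

\begin{proof}
If $F$ contains an element $u\notin A'$, then the terms $K$ and $K\cup\{u\}$, with $u\notin K$, have the same image and opposite signs. This proves the last assertion, and the case $A'=\emptyset$ gives the total mass. The support is clear, and $\|\nu_A\|\le\sum_{F\subset A}2^{|F|}=3^{|A|}$. If $|A|\le3$, the weight of $K$ is $\sum_{K\subset F\subset A}(-1)^{|F\setminus K|}$, which is $1$ for $K=A$ and $0$ otherwise.
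\end{proof}

\subsection{Serving requests in a forest}
Fix $n\ge2$ and a forest $G$ with at most $n$ vertices. With $L=\lfloor\log n\rfloor$, put
\[
r:=2L+2,\qquad h:=3r .
\]
A \emph{system of requests} is a finite set $\RR$ in which every $u$ has an \emph{owner} $a(u)\in V(G)$ and a \emph{list} $\phi(u,1),\dots,\phi(u,r)$ of neighbors of $a(u)$, such that the edges
\begin{equation}\label{eq-edges}
\{a(u),\phi(u,s)\},\qquad u\in\RR,\quad 1\le s\le r,
\end{equation}
are pairwise distinct. In particular $|\RR|<n$. An \emph{allocation} is a map $\sigma:\RR\to\{1,\dots,r\}$, and we say that $u$ is \emph{served} by the vertex $\phi(u,\sigma(u))$.

\begin{lemma}\label{lem-alloc}
To every system of requests $\RR$ one can attach a signed measure $\lambda_\RR$ of total mass one on its allocations, depending only on $r$ and on the lists, with the following properties.
\begin{enumerate}
\item For $\RR'\subset\RR$, the marginal of $\lambda_\RR$ on $\RR'$ is $\lambda_{\RR'}$.
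\item If $\RR=\RR'\sqcup\RR''$ and no vertex occurs both in a list of $\RR'$ and in a list of $\RR''$, then $\lambda_\RR=\lambda_{\RR'}\otimes\lambda_{\RR''}$.
\item In an allocation of non-zero weight, every vertex serves at most $h$ requests.
\item $\|\lambda_\RR\|\le81^{|\RR|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\RR_0=\RR$ and perform the following step for $s=1,\dots,r$. Split $\RR_{s-1}$ into the groups
\[
A_{w,s}=\{u\in\RR_{s-1}:\phi(u,s)=w\},\qquad w\in V(G).
\]
Independently for each $w$, choose $K_{w,s}\subset A_{w,s}$ according to $\nu_{A_{w,s}}$, and put $\sigma(u)=s$ for $u\in K_{w,s}$. Let $\RR_s$ consist of the requests not yet served.

We claim that in every history of non-zero weight
\begin{equation}\label{eq-halving}
|\RR_{s+2}|\le\tfrac12|\RR_s|,\qquad 0\le s\le r-2 .
\end{equation}
Let $C$ be the set of vertices whose group at step $s+1$ or at step $s+2$ has at least $4$ elements. Then
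\[
|C|\le\tfrac14\big(|\RR_s|+|\RR_{s+1}|\big)\le\tfrac12|\RR_s| .
\]
A group with at most $3$ elements is served completely. So each $u\in\RR_{s+2}$ gives a path
\[
\phi(u,s+1),\quad a(u),\quad \phi(u,s+2)
\]
in $G$ joining two distinct vertices of $C$. These paths are edge-disjoint, because the edges \eqref{eq-edges} are distinct. Regard them as the edges of a multigraph on $C$. A cycle in this multigraph would give a non-trivial closed walk in $G$ with no repeated edge, which is impossible in a forest. Hence $|\RR_{s+2}|\le|C|$, and \eqref{eq-halving} follows.

Since $|\RR|<n<2^{L+1}$, we obtain $\RR_r=\emptyset$. The procedure therefore defines a signed measure $\lambda_\RR$ of total mass one on allocations.

By Lemma \ref{lem-nu}, given the history before step $s$, the signed law of $\RR_s\cap\RR'$ is the one obtained by applying step $s$ to $\RR_{s-1}\cap\RR'$. This gives (1) by induction on $s$. In the situation of (2), no group meets both $\RR'$ and $\RR''$, so the two procedures run independently. Property (3) holds because a vertex serves at most $3$ requests in each step.

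For (4), the absolute weights of the choices at step $s$ sum to at most $3^{|\RR_{s-1}|}$. Consequently, if we divide the absolute weight of each history by $\prod_{s=1}^r3^{|\RR_{s-1}|}$, the results sum to at most one. By \eqref{eq-halving}, $\sum_{s=1}^r|\RR_{s-1}|\le4|\RR|$ for every history of non-zero weight. Hence $\|\lambda_\RR\|\le3^{4|\RR|}$.
\end{proof}

\section{Proof of Theorem \ref{thm-large}}

We keep $L$, $r$, $h$ from \S\ref{sec-alloc} and put
\[
\theta_j:=j(h+1),\qquad m:=\theta_{L+1}=(L+1)(6L+7),\qquad \Delta:=1300\,mr .
\]
Thus $\Delta=\Delta(n)$. Fix $G\in\FF_n$. A vertex is \emph{big} if its degree is at least $\Delta$. For an orientation $x$, let $\Out_x(v)$ be the set of edges directed out of $v$. The set of \emph{poor} vertices is
\[
P(x):=\{v\text{ big}:\ |\Out_x(v)|<m\}.
\]

\subsection{Obstructions and fragile neighbors}
For a subtree $S$ of $G$ and a vertex $w$ of $S$, write $E_S(w)$ for the set of edges of $S$ at $w$.

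\begin{definition}
Let $0\le j\le L$. A \emph{$j$-cluster} is a pair $(S,W)$, where $S$ is a subtree of $G$ and $W$ is a set of at least $2^j$ big vertices of $S$, such that every edge of $S$ has an endpoint in $W$. Its \emph{outflow} in an orientation $x$ is
\[
\max_{w\in W}\big|\Out_x(w)\cup E_S(w)\big| .
\]
An \emph{obstruction} in $x$ is a $j$-cluster of outflow at most $\theta_j$, for some $0\le j\le L$. The orientation $x$ is \emph{good} if it has no obstruction. A set $T\subset P(x)$ is \emph{admissible} if no obstruction $(S,W)$ in $x$ has $W\subset T$.
\end{definition}

The set $W$ of an obstruction consists of poor vertices. So $x$ is good if and only if $P(x)$ is admissible. The empty set is always admissible. A big vertex with no outgoing edge is by itself an obstruction with $j=0$. Therefore \emph{in a good orientation, every big vertex has an outgoing edge}.

\begin{definition}
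Let $T\subset P(x)$, let $a$ be any vertex and let $0\le j\le L$. A neighbor $w$ of $a$ is \emph{$j$-fragile for $a$} if there is a $j$-cluster $(S,W)$ of outflow at most $\theta_j+h$ in $x$ with
\[
w\in W\subset T\qquad\text{and}\qquad a\notin V(S).
\]
It is \emph{fragile for $a$} if it is $j$-fragile for some $j$.
\end{definition}

Admissibility of $T$ and fragility relative to $T$ involve only the edges incident with $T$ and their directions.

\begin{lemma}\label{lem-fragile}
If $T$ is admissible, then every vertex $a$ has at most $L+1$ fragile neighbors.
\end{lemma}

\begin{proof}
It suffices to show that $a$ has at most one $j$-fragile neighbor for each $j$. Suppose that $w\ne w'$ are $j$-fragile, with clusters $(S,W)$ and $(S',W')$. The trees $S$ and $S'$ lie in different components of $G-a$, so they are disjoint. Hence $2^{j+1}\le|W\cup W'|\le n$, and in particular $j+1\le L$.

Let $S''$ be the tree formed by $S$, $S'$ and the two edges $aw$, $aw'$. Then $(S'',W\cup W')$ is a $(j+1)$-cluster. Each of $w$, $w'$ has acquired one tree edge, so the outflow is at most $\theta_j+h+1=\theta_{j+1}$. This contradicts the admissibility of $T$.
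\end{proof}

\subsection{Construction of the measure}
Fix an orientation $x$ and an admissible set $T\subset P(x)$. For $a\in P(x)$, let $N_T(a)$ be the set of neighbors $w$ of $a$ such that the edge $wa$ is directed towards $a$ in $x$ and $w$ is not fragile for $a$. By Lemma \ref{lem-fragile},
\begin{equation}\label{eq-many}
|N_T(a)|\ge\Delta-m-(L+1)\ge1296\,mr .
\end{equation}

For $Z\subset P(x)$ we define a signed measure $\rho_{x,T,Z}$ on orientations in three steps.
\begin{itemize}
\item Independently for each $a\in Z$, choose a uniformly random injection
\[
\phi_a:\{1,\dots,m\}\times\{1,\dots,r\}\to N_T(a).
\]
\item Let $\RR=Z\times\{1,\dots,m\}$, where the request $(a,i)$ has owner $a$ and list $\phi_a(i,1),\dots,\phi_a(i,r)$. An edge is directed towards only one of its endpoints, so the edges \eqref{eq-edges} are distinct. Choose an allocation according to $\lambda_\RR$.
\item Whenever a request owned by $a$ is served by $w$, reverse the edge $wa$.
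\end{itemize}
The measure $\rho_{x,T,Z}$ has total mass one, and $\rho_{x,T,\emptyset}=\delta_x$. In every orientation in its support, as compared with $x$:
\begin{equation}\label{eq-gain}
\begin{gathered}
\text{each vertex of $Z$ gains exactly $m$ outgoing edges, no other vertex gains any,}\\
\text{and each vertex loses at most $h$ outgoing edges.}
\end{gathered}
\end{equation}

Now define
\begin{equation}\label{def-mu}
\mu_G:=2^{-|E(G)|}\sum_x\ \sum_{\substack{T\subset P(x)\\T\text{ admissible}}}\ \sum_{K\subset T}(-1)^{|T\setminus K|}\,\rho_{x,T,P(x)\setminus K}.
\end{equation}
For $T\ne\emptyset$, the inner sum has total mass zero. So $\mu_G$ is a signed measure of total mass one.

\subsection{Locality}

\begin{lemma}\label{lem-local}
The signed measures $\mu_G$ satisfy \textup{(NS)} and \textup{(I)} with $t=2$.
\end{lemma}

\begin{proof}
Let $U\subset V(G)$, and let $U^+$ be the set of vertices at distance at most $1$ from $U$. A request whose owner is outside $U^+$ never reverses an edge incident with $U$. Hence, by Lemma \ref{lem-alloc}(1),
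\[
\rho_{x,T,Z}|_U=\rho_{x,T,Z\cap U^+}|_U .
\]
Suppose that $T$ contains a vertex $a\notin U^+$. For $K\subset T\setminus\{a\}$, the terms of \eqref{def-mu} indexed by $(x,T,K)$ and $(x,T,K\cup\{a\})$ then have the same marginal at $U$ and opposite signs. It follows that
\begin{equation}\label{eq-marginal}
\mu_G|_U=\E_x\sum_{\substack{T\subset P(x)\cap U^+\\T\text{ admissible}}}\ \sum_{K\subset T}(-1)^{|T\setminus K|}\,\rho_{x,T,(P(x)\cap U^+)\setminus K}\big|_U ,
\end{equation}
where $x$ is uniform. The set $P(x)\cap U^+$, the admissibility of its subsets $T$ and the sets $N_T(a)$ for $a\in P(x)\cap U^+$ are all determined by the edges incident with $U^+$ and their directions. These edges belong to $B_2^G(U)$. This proves (NS).

Next let $U=U_1\cup U_2$, where the graphs $B_i:=B_2^G(U_i)$ have no common vertex. In \eqref{eq-marginal} write $T=T_1\sqcup T_2$ with $T_i\subset U_i^+$. If $(S,W)$ is a cluster with $W\subset T$, then every edge of $S$ lies in $B_1$ or in $B_2$. Since $S$ is connected, it lies entirely in one of them. This has two consequences:
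\begin{itemize}
\item $T$ is admissible if and only if both $T_1$ and $T_2$ are;
\item $N_T(a)=N_{T_i}(a)$ for $a\in P(x)\cap U_i^+$.
\end{itemize}
Moreover, the lists of the requests owned by vertices of $U_i^+$ lie in $B_i$, so the allocation factorizes by Lemma \ref{lem-alloc}(2). Finally, the restrictions of $x$ to $B_1$ and to $B_2$ are independent. The right side of \eqref{eq-marginal} is therefore the product of the corresponding expressions for $U_1$ and $U_2$. This proves (I).
\end{proof}

\subsection{Support and positivity}

\begin{lemma}\label{lem-support}
Let $T\subset P(x)$ be admissible, let $K\subset T$ and put $Z=P(x)\setminus K$. If $\rho_{x,T,Z}(y)\ne0$, then $y$ is good.
\end{lemma}

\begin{proof}
Suppose that a $j$-cluster $(S,W)$ is an obstruction in $y$, and let $w\in W$. Then $|\Out_y(w)|\le\theta_L<m$, so $w\notin Z$ by \eqref{eq-gain}. Again by \eqref{eq-gain},
\[
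|\Out_x(w)|\le\theta_L+h<m .
\]
Hence $w\in P(x)\setminus Z=K$. We have shown that $W\subset T$.

For $w\in W$, let $D(w)=\Out_x(w)\setminus\Out_y(w)$ be the set of outgoing edges lost by $w$. If $D(w)\subset E_S(w)$ for all $w\in W$, then the outflow of $(S,W)$ in $x$ is at most its outflow in $y$. So $(S,W)$ is an obstruction in $x$, which contradicts the admissibility of $T$.

Otherwise some $w\in W$ has lost an edge $wa$ that is not in $S$. In a forest, an edge joining two vertices of a subtree belongs to that subtree, so $a\notin V(S)$. Every vertex has lost at most $h$ outgoing edges, so the outflow of $(S,W)$ in $x$ is at most $\theta_j+h$. Thus $w$ is fragile for $a$. But the edge $wa$ was reversed by a request owned by $a$, which requires $w\in N_T(a)$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem-positive}
If $y$ is good, then $\mu_G(y)\ge\frac12\cdot2^{-|E(G)|}$.
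\end{lemma}

\begin{proof}
Sort the terms of \eqref{def-mu} according to the set $Z=P(x)\setminus K$. If $Z=\emptyset$, then $K=T=P(x)$, the orientation $x$ is good, and the term is $\delta_x$. These terms contribute exactly $1$ to $2^{|E(G)|}\mu_G(y)$.

Now fix $Z\ne\emptyset$, and consider the terms with $\rho_{x,T,Z}(y)\ne0$. For $a\in Z$, let $R_a$ be the set of the $m$ edges reversed by the requests of $a$, that is, $R_a=\Out_y(a)\setminus\Out_x(a)$.

The orientation $x$ is determined by $y$ and the sets $R_a$. Since $|\Out_y(a)|<2m$, there are at most $4^{m|Z|}$ possibilities for $x$. Given $x$ and $Z$, the set $K$ is determined and $K\subset T\subset K\cup Z$. So there are at most $2^{|Z|}$ possibilities for $T$.

Fix $x$ and $T$. The orientation $y$ can be produced only if, for every $a\in Z$, the image of $\phi_a$ contains the other endpoints of all the edges of $R_a$. This image is a uniformly random subset of $N_T(a)$ of size $mr$. By \eqref{eq-many}, it contains $m$ given vertices with probability at most $1296^{-m}$. Together with Lemma \ref{lem-alloc}(4), this gives
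\[
|\rho_{x,T,Z}(y)|\le1296^{-m|Z|}\cdot81^{m|Z|}=16^{-m|Z|}.
\]
The terms belonging to $Z$ therefore contribute at most $(2\cdot4^{-m})^{|Z|}$ in absolute value. Since $n\le2^m$ and $m\ge3$, summing over $Z\ne\emptyset$ yields
\[
\big|2^{|E(G)|}\mu_G(y)-1\big|\le(1+2\cdot4^{-m})^n-1\le e^{1/4}-1<\tfrac12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-large}]
By Lemma \ref{lem-support}, $\mu_G$ vanishes on the orientations that are not good. By Lemma \ref{lem-positive}, it is positive on the good ones. Having total mass one, it is a probability measure, and it gives every big vertex an outgoing edge almost surely. By Lemma \ref{lem-local}, the outcome $(\mu_G)$ has locality $2$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

For use in \S\ref{sec-approx}, we prove slightly more. For $N\ge2$, let $\FF_{n,N}$ be the set of forests in $\FF_n$ whose components have at most $N$ vertices each. Definition \ref{def-bd} applies verbatim to outcomes on $\FF_{n,N}$.

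\begin{proposition}\label{prop-N}
There is an outcome on $\FF_{n,N}$ which is sinkless with probability one and has locality
\[
O\big(\log\log N\cdot(\log\log N+\log^*n)\big).
\]
\end{proposition}

The case $N=n$ is Theorem \ref{thm-main}.

\subsection{Forests with small components}

\begin{lemma}\label{lem-comp}
There is an outcome on $\FF_{n,N}$ of locality $2$ under which, with probability one, every vertex of degree at least $\Delta(N)$ has an outgoing edge.
\end{lemma}

\begin{proof}
The construction \eqref{def-mu} does not use the values of the identifiers. Apply it, with $N$ in place of $n$, independently to each component of $G$. Condition (I) is inherited from the components.

For (NS), split $U$ into sets $U_1,\dots,U_k$ according to the connected components of $B_2^G(U)$. These components are the graphs $B_2^G(U_i)$. By (I), the outputs at $U_1,\dots,U_k$ are mutually independent. By \eqref{eq-marginal}, the law of the output at $U_i$ is determined by $B_2^G(U_i)$.
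\end{proof}

\subsection{Increasing the degrees}

Reducing sinkless orientation to the case of large degrees by contracting clusters is a familiar step; compare \cite{GS,Balliu}. We need a deterministic version, and we use Linial's theorem \cite{Linial}: a graph of maximum degree $\Lambda$ with identifiers at most $n^c$ can be properly colored with $O(\Lambda^2)$ colors in $O(\log^*n)$ deterministic LOCAL rounds.

\begin{lemma}\label{lem-contract}
Let $D\ge3$ and $k=\lceil\log D\rceil$. In $O(k^2+k\log^*n)$ deterministic LOCAL rounds one can compute, for $G\in\FF_n$, a spanning subforest $G'$ and a partition of its vertices into subtrees of diameter $O(k^2)$, called cells, with the following property.

Let $G^*$ be the forest obtained from $G'$ by contracting the cells. Any orientation of $G^*$ in which all the vertices of degree at least $D$ have an outgoing edge can be turned into a sinkless orientation of $G$ in $O(k^2)$ further deterministic rounds.
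\end{lemma}

\begin{proof}
Every vertex of degree at least $3$ selects the edges to its three neighbors with the smallest identifiers. An edge selected by exactly one endpoint is directed away from that endpoint. An edge selected by neither is directed towards the smaller identifier. Let $G'$ consist of the remaining edges. Its maximum degree is at most $3$, and it remains to give an outgoing edge to each vertex of degree $3$ in $G'$.

Let $Q$ be the graph joining the vertices at distance at most $2k$ in $G'$. Its maximum degree is at most $3\cdot4^k$. By Linial's theorem, in $O(k\log^*n)$ rounds we can properly color $Q$ by binary strings of length $b=O(k)$.

We now use the ruling set procedure of \cite{AGLP}. Initially all vertices are active. For $i=1,\dots,b$, deactivate simultaneously the active vertices whose $i$-th bit is $1$ and which have an active $Q$-neighbor whose $i$-th bit is $0$. After step $i$, two active $Q$-neighbors agree in their first $i$ bits. A vertex deactivated at step $i$ has a $Q$-neighbor that survives this step. Call the vertices that are active at the end \emph{centers}. They are at mutual distance more than $2k$ in $G'$, and every vertex is within distance $2kb$ of one of them.

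Assign each vertex to its nearest center in $G'$, breaking ties by the smallest identifier. If $v$ is assigned to a center, then so is every vertex on the path from $v$ to that center. So the resulting cells are subtrees of diameter at most $4kb$. Each cell contains the ball of radius $k$ around its center. We name each cell by the identifier of its center.

Suppose that a cell has $s$ vertices, all of degree $3$ in $G'$. Then $s\ge2^k\ge D$, and exactly $s+2$ edges of $G'$ leave the cell. They lead to distinct cells, because $G'$ is a forest. So the cell has degree at least $D$ in $G^*$.

Given an orientation of $G^*$ as in the statement, every cell therefore contains either a vertex of degree at most $2$ in $G'$, or the tail of an edge directed out of the cell. Choose such a vertex with the smallest identifier, and direct all the edges inside the cell towards it. Every vertex of degree $3$ in $G'$ now has an outgoing edge.
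\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-N}]
Apply Lemma \ref{lem-contract} with $D=\Delta(N)$, so that $k=O(\log\log N)$ by \eqref{def-Delta}. The forest $G^*$ belongs to $\FF_{n,N}$. Orient it by Lemma \ref{lem-comp}, and convert the result into an orientation of $G$. This orientation is sinkless with probability one.

For $U\subset V(G)$, let $U^*$ be the set of cells meeting $U$. Take $t$ to be a sufficiently large multiple of $k^2+k\log^*n$. Then $B_t^G(U)$ contains all the cells of $B_2^{G^*}(U^*)$ and determines this graph. Also, the output at $U$ is a function of $B_t^G(U)$ and of the output of $G^*$ at $U^*$. Conditions (NS) and (I) with locality $t$ on $G$ thus follow from the same conditions with locality $2$ on $G^*$.
\end{proof}

\section{Proof of Theorem \ref{thm-approx}}\label{sec-approx}

We first break the problem into small components by the random marking of Ghaffari and Su \cite{GS}, whose analysis follows Beck \cite{Beck} and Alon \cite{Alon}. We then apply Proposition \ref{prop-N}.

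\subsection{Shattering}
Fix an absolute constant $D\ge3$ so large that
\begin{equation}\label{eq-p}
p:=(D+1)D^2\,2^{-D}+(3/4)^D\le\frac1{8D^4}.
\end{equation}
Apply Lemma \ref{lem-contract} with this $D$. It takes $O(\log^*n)$ rounds, and the cells have bounded diameter. In $G^*$, let every vertex of degree at least $D$ select $D$ incident edges by identifiers. Direct the edges not selected by both endpoints as in the proof of Lemma \ref{lem-contract}. The other edges form a forest $H$ of maximum degree at most $D$. It remains to give an outgoing edge to each vertex of degree $D$ in $H$.

Independently for each edge of $H$, toss a fair coin to decide whether it is \emph{marked}, and choose a uniformly random direction. Denote this randomness by $\omega$.
\begin{itemize}
\item A vertex of degree $D$ is \emph{crowded} if fewer than three of its edges are unmarked.
\item A marked edge with no crowded endpoint receives its random direction. All other edges remain \emph{undecided}.
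\item A vertex of degree $D$ is \emph{bad} if it has received no outgoing edge.
\end{itemize}
Every bad vertex has at least three undecided edges, whether or not it is crowded. Direct each undecided edge with exactly one bad endpoint away from that endpoint, and each one with no bad endpoint towards the smaller identifier.

Let $H_\omega$ be the forest formed by the bad vertices and the undecided edges between them. A bad vertex of degree at most $2$ in $H_\omega$ now has an outgoing edge. Hence any sinkless orientation of $H_\omega$ completes the solution.

\begin{lemma}\label{lem-shatter}
For every integer $s\ge1$, the probability that $H_\omega$ has a component with more than $D^4s$ vertices is at most $n2^{-s}$.
\end{lemma}

\begin{proof}
If $v$ is bad, then either $v$ or one of its neighbors is crowded, or no edge at $v$ is both marked and randomly directed out of $v$. So $v$ is bad with probability at most $p$. Whether $v$ is bad depends only on the edges with an endpoint within distance $1$ of $v$. These events are therefore independent for vertices at mutual distance at least $4$ in $H$.

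Let $C$ be a component of $H_\omega$ with more than $D^4s$ vertices. Start from one vertex of $C$, and repeatedly add a vertex of $C$ at distance exactly $4$ from the set already chosen. A ball of radius $3$ has at most $D^4$ vertices and $C$ is connected, so this can be continued until $s$ vertices have been chosen.

The chosen vertices are bad and at mutual distance at least $4$. They form a connected set in the graph joining the vertices at distance exactly $4$ in $H$, whose maximum degree is at most $D^4$. Encoding a spanning tree shows that this graph has at most $n(4D^4)^s$ connected sets of size $s$. By \eqref{eq-p}, the probability in question is at most $n(4D^4p)^s\le n2^{-s}$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm-approx}]
Put $\eta=\varepsilon/3$, $s=\lceil\log(n/\eta)\rceil$ and $N=D^4s$. Call the pair $(G,\omega)$ \emph{regular} if $H_\omega\in\FF_{n,N}$. By Lemma \ref{lem-shatter}, for each $G$ this holds with probability at least $1-\eta$.

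If $(G,\omega)$ is regular, orient $H_\omega$ by Proposition \ref{prop-N}. Otherwise direct each non-trivial component of $H_\omega$ towards one of its leaves. In both cases we obtain a sinkless orientation of $H_\omega$, and hence one of $G$. Let $\mu_G$ be its law.

The forest $H_\omega$ is computed from $(G,\omega)$ in $O(\log^*n)$ rounds, and the cells have bounded diameter. By Proposition \ref{prop-N}, there is therefore a radius
\[
t=O\big(\log\log N\cdot(\log\log N+\log^*n)\big)=O\big((\log\log\log(n/\varepsilon))^2\big)
\]
with the following two properties, valid for all regular pairs $(G,\omega)$.
\begin{itemize}
\item Given $\omega$, the output at $U$ has a law $\kappa(U,B,\omega_B)$ depending only on $U$, on $B=B_t^G(U)$, and on the values $\omega_B$ of $\omega$ on a set of edges of $H$ which lies in $B$ and is determined by $(U,B)$.
\item Given $\omega$, the outputs at sets with disjoint $t$-balls are independent.
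\end{itemize}
Extend $\kappa$ in an arbitrary fixed way to the arguments that do not come from a regular pair, and put
\[
\pi(U,B):=\E_\omega\,\kappa(U,B,\omega_B).
\]
Then $\mu_G|_U$ is within $\eta$ of $\pi(U,B_t^G(U))$ in total variation. This gives (NS) up to $2\eta$.

Finally, suppose that the balls $B_i=B_t^G(U_i)$, $i=1,2$, are disjoint. Then $\omega_{B_1}$ and $\omega_{B_2}$ are independent. So the joint law of the outputs at $U_1$ and $U_2$ is within $\eta$ of $\pi(U_1,B_1)\otimes\pi(U_2,B_2)$. This product is in turn within $2\eta$ of $\mu_G|_{U_1}\otimes\mu_G|_{U_2}$. Hence (I) holds up to $3\eta=\varepsilon$.
\end{proof}

\end{document}
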